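\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,booktabs,enumitem,hyperref}
\setenumerate{label=\textup{(\roman*)},noitemsep,leftmargin=*}

\newcommand{\td}{\operatorname{td}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\utw}{\operatorname{utw}}
\newcommand{\Ex}{\operatorname{Ex}}
\newcommand{\Up}{\operatorname{Up}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\oapex}{\mathsf{apex}}
\newcommand{\opath}{\mathsf{path}}
\newcommand{\ocomb}{\mathsf{comb}}
\let\leq\leqslant
\let\geq\geqslant

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
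\theoremstyle{remark}
\newtheorem{problem}{Problem}

\title[Optimal product structure]{Optimal product structure of graphs excluding a topological minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that if a graph $G$ of treewidth less than $t$ contains no subdivision of a graph $X$ of treedepth $h$, then $G$ is contained in $H\boxtimes K_{c(X)t^2}$ for some graph $H$ with $\tw(H)\leq 2h$. The previous bound on $\tw(H)$, due to Hodor, La, Micek, and Rambaud, was $2^{h+1}-2$. The bound $2h$ is optimal for every $h\geq5$. We also find the optimal bounds for $h\leq 4$, for excluded minors, and for $X=K_{a,b}$. Finally, we prove that $X$-topological-minor-free graphs, of arbitrary treewidth, have $p$-centered chromatic number $\Oh_X(p^{6h+5})$. This confirms a conjecture of the same authors.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

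A theorem of Ding and Oporowski~\cite{DO95} says that graphs of bounded treewidth and bounded degree are contained in bounded blow-ups of trees. The \emph{blow-up} $H\boxtimes K_c$ has a clique of size $c$ for each vertex of $H$, with two cliques completely joined when the corresponding vertices are adjacent. Hodor, La, Micek, and Rambaud~\cite{HLMR} recently replaced the degree bound by the exclusion of an arbitrary topological minor $X$. They proved that every $X$-topological-minor-free graph of treewidth less than $t$ is contained in $H\boxtimes K_{c(X,t)}$ for some $H$ with $\tw(H)\leq 2^{\td(X)+1}-2$, where $\td(X)$ is the treedepth of $X$. Our main result makes the bound on $\tw(H)$ linear and the size of the blow-up quadratic in $t$.

\begin{thm}\label{thm:main}
For every graph $X$ there is a positive integer $c(X)$ with the following property. If $t$ is a positive integer and $G$ is an $X$-topological-minor-free graph with $\tw(G)<t$, then there is a graph $H$ such that
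\begin{enumerate}
\item $\tw(H)\leq 2\td(X)$ and
\item $G\subseteq H\boxtimes K_{c(X)t^2}$.
\end{enumerate}
\end{thm}

To discuss optimality, we use a parameter of Campbell et al.~\cite{CCD}. The \emph{underlying treewidth} $\utw(\cC)$ of a class $\cC$ is the least $k$ for which there is a function $f$ such that each $G\in\cC$ is contained in $H\boxtimes K_{f(\tw(G))}$ for some $H$ with $\tw(H)\leq k$. Write $\cT_X$ and $\cM_X$ for the classes of graphs that exclude $X$ as a topological minor and as a minor, respectively. Campbell et al.\ proved that $\utw(\cT_X)\leq|V(X)|$. For minors, Dujmovi\'c et al.~\cite{DHH} proved that $\td(X)-2\leq\utw(\cM_X)\leq2^{\td(X)+1}-4$. As far as we know, all earlier upper bounds in terms of $\td(X)$ that hold for every $X$ are exponential, even for minors; see~\cite{CJR} for trees and apex-trees. Liu~\cite{Liu} obtained a linear bound for clustered colorings of graphs in $\cM_X$, which controls the chromatic number of $H$ but not its treewidth. We determine the worst case exactly, for both containment relations.

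\begin{thm}\label{thm:exact}
Let $h\geq2$ be an integer. The maxima of $\utw(\cT_X)$ and $\utw(\cM_X)$ over graphs $X$ with $\td(X)=h$ are as follows.
\begin{center}
\begin{tabular}{lcc}
\toprule
 & all $X$ & connected $X$\\
\midrule
$\utw(\cT_X)$, $h\geq5$ & $2h$ & $2h-1$\\
$\utw(\cT_X)$, $h\leq4$ & $2h-2$ & $2h-3$\\
$\utw(\cM_X)$ & $2h-2$ & $2h-3$\\
\bottomrule
\end{tabular}
\end{center}
\end{thm}

All these upper bounds hold with blow-ups of size $\Oh_X(t^2)$. In this respect our result for minors is weaker than that of~\cite{DHH}, where the size is $\Oh_X(t)$.

Theorem~\ref{thm:exact} gives the best possible form of \cite[Corollary~2]{HLMR}, from which the lower bound below is taken.

\begin{cor}\label{cor:monotone}
Let $\cC$ be a subgraph-closed class that excludes some topological minor, and let $h$ be the least treedepth of such an excluded graph. Then
\[
h-2\leq\utw(\cC)\leq2h.
\]
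For each $h\geq5$, both bounds are attained.
\end{cor}

For complete bipartite graphs with $a\leq b$, it is shown in~\cite{HLMR} that $a-1\leq\utw(\cT_{K_{a,b}})\leq a+4$. We find the exact value. The new case is $a\geq4$; for $a\leq3$, see~\cite{CCD}.

\begin{thm}\label{thm:Kab}
Let $a$ and $b$ be positive integers with $b\geq\max\{a,3\}$. Then $\utw(\cT_{K_{a,b}})$ equals $a$ if $a\leq3$, and equals $a+2$ if $a\geq4$.
\end{thm}

Product structure theorems, starting with the one for planar graphs~\cite{DJM}, are a standard source of bounds on the $p$-centered chromatic number $\chi_p$ (defined in Section~\ref{sec:centered}). D\k{e}bski, Felsner, Micek, and Schr\"oder~\cite{DFMS} proved that $\chi_p$ is polynomial in $p$ on $\cT_X$, with an exponent depending on $X$. For minor-closed classes, the exponent is known up to an additive constant~\cite{HLMRc}. Hodor, La, Micek, and Rambaud~\cite{HLMR} conjectured that for $K_{a,b}$-topological-minor-free graphs the exponent can be bounded in terms of $a$ alone. They proved this for graphs of bounded treewidth, and left the general case open already for $a=3$. We prove the conjecture, and extend it to every excluded graph.

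\begin{thm}\label{thm:centered}
For every graph $X$, every $X$-topological-minor-free graph $G$, and every positive integer $p$,
\[
\chi_p(G)=\Oh_X\big(p^{6\td(X)+5}\big).
\]
If $X=K_{a,b}$, then $\chi_p(G)=\Oh_{a,b}(p^{3a+11})$.
\end{thm}

The exponent must be at least linear in $a$. Indeed, graphs of treewidth at most $a-1$ exclude $K_{a,b}$ when $b\geq a$, and some of them have $\chi_p=\Omega(p^{a-1})$, see~\cite{DFMS}.

The exponential bound in~\cite{HLMR} comes from an induction on $\td(X)$ in which the width doubles at each level. We build the partition of $G$ in a single pass instead. As in Illingworth, Scott, and Wood~\cite{ISW}, we repeatedly remove a few bags of a tree decomposition from a component of what remains, and we control the number of earlier parts adjacent to each component. As with the disjointed coverings of~\cite{CCD}, the only obstacle is a set of vertices to which many disjoint connected subgraphs attach. We call such a set \emph{heavy}. The new ingredient is a rank on heavy sets, which measures how many levels of branching can be built on top of a set. Only boundedly many vertices can be added to a given heavy set without lowering its rank, and we put all of them into the next part. Thus, along a heavy set that meets many parts, the rank drops once every two parts. On the other hand, rank $\td(X)$ yields a subdivision of $X$. The argument needs only bounded adhesion, not bounded bags, and this leads to Theorem~\ref{thm:centered}.

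Section~\ref{sec:prelim} contains definitions and basic tools, and Section~\ref{sec:heavy} develops heavy sets. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, Theorems~\ref{thm:exact} and~\ref{thm:Kab} in Section~\ref{sec:lower}, and Theorem~\ref{thm:centered} in Section~\ref{sec:centered}. Section~\ref{sec:open} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. We write $G\subseteq G'$ when $G$ is isomorphic to a subgraph of $G'$, and we abbreviate $\sigma\cup\{v\}$ to $\sigma+v$. A \emph{connected set} in $G$ is a nonempty set of vertices inducing a connected subgraph. We identify components with their vertex sets. For $F\subseteq V(G)$, let $N(F)$ be the set of vertices outside $F$ with a neighbor in $F$.

The \emph{height} of a vertex in a rooted forest is the number of its ancestors, itself included. The \emph{treedepth} $\td(X)$ is the least $h$ for which there is a rooted forest on $V(X)$, with all heights at most $h$, in which every edge of $X$ joins a vertex to one of its ancestors. The null graph has treedepth $0$ and treewidth $-1$.

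Let $(T,(W_x\mid x\in V(T)))$ be a tree decomposition of $G$. Its \emph{adhesion sets} are the sets $W_x\cap W_y$ for $xy\in E(T)$, and it has \emph{adhesion at most $k$} if they all have size at most $k$. For $Z\subseteq V(T)$, let $W_Z=\bigcup_{x\in Z}W_x$. The \emph{trace} of a connected set $F$ is the subtree $T_F$ of $T$ formed by the nodes whose bags meet $F$. Two connected sets are \emph{far} if their traces are disjoint. Far sets are disjoint, and there is no edge between them. A set $Z\subseteq V(T)$ is \emph{closed} if each component of $T-Z$ is joined to $Z$ by at most two edges.

\begin{lemma}[Folklore]\label{lem:trees}
Let $(T,(W_x\mid x\in V(T)))$ be a tree decomposition of $G$ of adhesion at most $k$.
\begin{enumerate}
\item\label{tr:hit} If a family of connected sets has no $m+1$ pairwise far members, then there is $Z\subseteq V(T)$ with $|Z|\leq m$ such that $W_Z$ meets every member.
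\item\label{tr:closed} Each $Z\subseteq V(T)$ is contained in a closed set of size at most $2|Z|$.
\item\label{tr:boundary} If $Z$ is closed and $F$ is a connected set disjoint from $W_Z$, then $|N(F)\cap W_Z|\leq2k$.
\item\label{tr:rainbow} Given $m$ families, each consisting of at least $m$ pairwise far connected sets, one can choose a member of each so that the $m$ chosen sets are pairwise far.
\end{enumerate}
\end{lemma}

\begin{proof}
Root $T$. Item~\ref{tr:hit} is the equality of the packing and covering numbers for subtrees of a tree. For~\ref{tr:closed}, close $Z$ under lowest common ancestors. (See~\cite[Section~2]{DHH} for both.) In~\ref{tr:boundary}, $T_F$ lies in one component $T'$ of $T-Z$. The trace of a vertex of $N(F)\cap W_Z$ meets both $T'$ and $Z$, so that vertex lies in one of at most two adhesion sets. For~\ref{tr:rainbow}, choose among all the sets one whose trace has the deepest top node $x$. Any of the traces that meets this one contains $x$. So each other family has at most one member that is not far from the chosen set. Discard these members and use induction.
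\end{proof}

For $W\subseteq V(G)$, the \emph{torso} $G\langle W\rangle$ is obtained from $G[W]$ by making $N(C)$ a clique for every component $C$ of $G-W$. If $F$ is a connected set of $G$ that meets $W$, then $F\cap W$ is connected in $G\langle W\rangle$. When $W$ is a bag, $G\langle W\rangle$ is a spanning subgraph of the usual torso, in which the adhesion sets at that bag are made into cliques.

A torso of $G$ may contain topological minors that $G$ excludes, so we work with a weaker hypothesis. A graph $J$ with $V(J)\subseteq V(G)$ is \emph{realized} in $G$ if there are connected sets $(F_e\mid e\in E(J))$ in $G-V(J)$, pairwise disjoint and with no edges between them, such that both ends of $e$ lie in $N(F_e)$ for every $e$. We say that $G$ \emph{weakly excludes} $X$ if every graph realized in $G$ is $X$-topological-minor-free. This property passes to induced subgraphs.

\begin{lemma}\label{lem:torso}
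If $G$ is $X$-topological-minor-free, then $G\langle W\rangle$ weakly excludes $X$ for every $W\subseteq V(G)$. In particular, $G$ weakly excludes $X$.
\end{lemma}

\begin{proof}
Let $J$ be realized in $G\langle W\rangle$ by $(F_e\mid e\in E(J))$. Add to each $F_e$ all components of $G-W$ that have a neighbor in $F_e$. The resulting set is connected in $G$, avoids $V(J)$, and has both ends of $e$ as neighbors in $G$. No component is added to two sets, since these would be adjacent in $G\langle W\rangle$. Hence $J$ is a topological minor of $G$, and so $X$ is not a topological minor of $J$.
\end{proof}

The next counting argument is familiar from kernelization, see for example~\cite{GHO}.

\begin{lemma}\label{lem:count}
For every graph $X$ there is a positive integer $\alpha$ such that the following holds. Let $G$ weakly exclude $X$, fix a tree decomposition of $G$, and let $S\subseteq V(G)$. If $F_1,\dots,F_m$ are pairwise far connected sets disjoint from $S$, and $\sigma_1,\dots,\sigma_m$ are distinct sets with $\sigma_i\subseteq N(F_i)\cap S$, then $m\leq\alpha|S|+1$.
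\end{lemma}

\begin{proof}
By Mader's theorem~\cite{Mader}, there is an integer $\delta\geq 0$ such that all $X$-topological-minor-free graphs are $\delta$-degenerate. Start with the edgeless graph $J$ on $S$. For $i=1,\dots,m$ in turn, if $\sigma_i$ is not yet a clique of $J$, then add one missing edge $e$ inside $\sigma_i$ and set $F_e=F_i$. The final graph $J$ is realized in $G$, so it is $\delta$-degenerate. Thus it has at most $\delta|S|$ edges and at most $2^\delta|S|+1$ cliques, counting the empty one. For each $i$, either step $i$ added an edge or $\sigma_i$ is a clique of $J$. So $\alpha=\delta+2^\delta$ works.
\end{proof}

An \emph{elimination scheme} of $G$ is a rooted forest of connected sets, called \emph{regions}, together with a nonempty \emph{part} $P_C\subseteq C$ for each region $C$, such that the roots are the components of $G$ and the children of $C$ are the components of $G[C\setminus P_C]$. The parts partition $V(G)$. If $C$ has parent $C^*$, then $N(C)\subseteq P_{C^*}\cup N(C^*)$. Hence $N(C)$ is covered by the parts of the strict ancestors of $C$. Let $\Up(C)$ be the set of strict ancestors $C'$ of $C$ with $P_{C'}\cap N(C)\neq\emptyset$. The scheme has \emph{width at most $w$} if $|\Up(C)|\leq w$ for every region $C$.

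\begin{obs}\label{obs:scheme}
Consider an elimination scheme of $G$ of width at most $w$.
\begin{enumerate}
\item\label{sc:top} For every connected set $F$ there is a region $C$ with $F\subseteq C$ and $F\cap P_C\neq\emptyset$.
\item\label{sc:clique} If $C',C''\in\Up(C)$ and $C'$ is a strict ancestor of $C''$, then $C'\in\Up(C'')$.
\item\label{sc:product} If all parts have size at most $c$, then $G\subseteq H\boxtimes K_c$ for some $H$ with $\tw(H)\leq w$.
\end{enumerate}
\end{obs}

\begin{proof}
For~\ref{sc:top}, take the smallest region containing $F$. For~\ref{sc:clique}, a vertex of $P_{C'}\cap N(C)$ lies outside $C''$ and has a neighbor in $C\subseteq C''$. For~\ref{sc:product}, let $H$ be the graph on the regions that joins each $C$ to the members of $\Up(C)$. Applying~\ref{sc:top} to the ends of an edge shows that parts adjacent in $G$ belong to regions adjacent in $H$, so $G\subseteq H\boxtimes K_c$. By~\ref{sc:clique}, each $\Up(C)$ is a clique of $H$. Eliminating the regions from the leaves upwards gives $\tw(H)\leq w$.
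\end{proof}

\section{Heavy sets}\label{sec:heavy}

Throughout this section, fix graphs $X$ and $G$ and a tree decomposition $(T,(W_x\mid x\in V(T)))$ of $G$. Let
\[
\theta=|V(X)|+|E(X)|+3.
\]
For $\sigma\subseteq V(G)$, let $\cF(\sigma)$ be the family of connected sets $F$ with $\sigma\subseteq N(F)$. We call $\sigma$ \emph{heavy} if $\cF(\sigma)$ has $\theta$ pairwise far members. Let $\cR_0$ be the family of heavy sets, and for $r\geq0$ let
\[
\cR_{r+1}=\{\sigma\subseteq V(G)\mid \sigma+v\in\cR_r\text{ for at least $\theta$ vertices }v\notin\sigma\}.
\]
The family $\cR_0$ is closed under taking subsets, and by induction so is every $\cR_r$. It follows that $\cR_{r+1}\subseteq\cR_r$. Also, $\cR_r$ is empty for $r>|V(G)|$. The \emph{rank} $\rho(\sigma)$ of a heavy set $\sigma$ is the largest $r$ with $\sigma\in\cR_r$. The set of \emph{exceptional vertices} of a heavy set $\sigma$ is
\[
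\Ex(\sigma)=\{v\in V(G)\setminus\sigma\mid\sigma+v\in\cR_{\rho(\sigma)}\}.
\]
Since $\sigma\notin\cR_{\rho(\sigma)+1}$, we have
\begin{equation}\label{eq:ex}
|\Ex(\sigma)|<\theta.
\end{equation}

A \emph{chain of length $\ell\geq0$} is a sequence $(v_1,\dots,v_\ell)$ of distinct vertices such that, writing $\sigma_i=\{v_1,\dots,v_i\}$ and $\sigma_0=\emptyset$, the set $\sigma_\ell$ is heavy and
\[
\rho(\sigma_{i+2})<\rho(\sigma_i)\qquad\text{for all }0\leq i\leq\ell-2.
\]
Every initial segment of a chain is a chain. We first show that long chains produce $X$.

\begin{lemma}\label{lem:chain}
Let $A\subseteq V(X)$, let $a=|A|$, and let $h=\td(X-A)$.
\begin{enumerate}
\item\label{ch:top} If $G$ weakly excludes $X$, then there is no chain of length $a+2h$.
\item\label{ch:minor} Let $h\geq1$. If $G$ is $X$-minor-free, or if $a+h\leq4$ and $G$ is $X$-topological-minor-free, then there is no chain of length $a+2h-2$.
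\end{enumerate}
\end{lemma}

\begin{proof}
Let $g=h$ in case~\ref{ch:top} and $g=h-1$ in case~\ref{ch:minor}. Suppose that there is a chain of length $a+2g$. Then $\rho(\sigma_a)>\rho(\sigma_{a+2})>\dots>\rho(\sigma_{a+2g})\geq0$, so $\sigma_a\in\cR_g$.

Fix a rooted forest $Y$ witnessing $\td(X-A)=h$. For $y\in V(Y)$, let $A_y$ consist of $A$ and the strict ancestors of $y$. Let $I$ be the set of vertices of $Y$ of height greater than $g$. In case~\ref{ch:top}, $I$ is empty. In case~\ref{ch:minor}, $I$ is independent in $X$ and $N_X(y)\subseteq A_y$ for each $y\in I$.

We define an injection $\phi\colon V(X)\setminus I\to V(G)$ such that $\phi(A)=\sigma_a$ and
\[
\phi(A_y+y)\in\cR_{g-j}\qquad\text{for every $y\in V(Y)$ of height $j\leq g$.}
\]
Map $A$ bijectively onto $\sigma_a$, and process $Y-I$ from the roots down. On reaching a vertex $y$ of height $j$, we know that $\phi(A_y)\in\cR_{g-j+1}$. So there are $\theta>|V(X)|$ candidates for $\phi(y)$, and we take an unused one.

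Now $\phi(e)$ is heavy for each edge $e$ of $X-I$, as $e$ lies in $A$ or in some $A_y+y$ with $y\notin I$. Likewise, $\phi(A_y)$ is heavy for each $y\in I$. This is a list of $m=|E(X-I)|+|I|$ heavy sets. For each set $\sigma$ on the list, take $\theta$ pairwise far members of $\cF(\sigma)$ and discard those that meet the image of $\phi$. At least $\theta-|V(X)\setminus I|\geq m$ remain. By Lemma~\ref{lem:trees}\ref{tr:rainbow}, there are pairwise far sets
\[
F_e\in\cF(\phi(e))\quad(e\in E(X-I))\qquad\text{and}\qquad F_y\in\cF(\phi(A_y))\quad(y\in I),
\]
all disjoint from the image of $\phi$.

In case~\ref{ch:top}, the sets $F_e$ realize a copy of $X$, a contradiction. In case~\ref{ch:minor}, routing each edge $e$ through $F_e$ and contracting each $F_y$ shows that $X$ is a minor of $G$. If moreover $a+h\leq4$, then $|A_y|=a+h-1\leq3$ for each $y\in I$. Take a tree whose leaves include the vertices of $\phi(A_y)$ and whose other vertices form the set $F_y$. This tree has a vertex in $F_y$ that is joined to the at most three vertices of $\phi(A_y)$ by paths sharing only that vertex. Using it as the branch vertex for $y$, we obtain a subdivision of $X$ in $G$. Either way we have a contradiction.
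\end{proof}

The second lemma supplies the parts of our partition.

\begin{lemma}\label{lem:part}
There is a positive integer $\gamma$, depending only on $X$, such that the following holds. Suppose that $G$ weakly excludes $X$. For all $S\subseteq V(G)$ and $x_0\in V(T)$, there is a closed set $Z\subseteq V(T)$ with $x_0\in Z$ and $|Z|\leq\gamma(|S|+1)$ such that, for every $\sigma\subseteq S$,
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{pa:light} if $\sigma$ is not heavy, then $W_Z$ meets every member of $\cF(\sigma)$, and
\item\label{pa:heavy} if $\sigma$ is heavy, then $\Ex(\sigma)\subseteq W_Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\sigma\subseteq S$, let
\[
\cG(\sigma)=
\begin{cases}
\cF(\sigma)&\text{if $\sigma$ is not heavy,}\\
\{F\in\cF(\sigma)\mid F\cap\Ex(\sigma)\neq\emptyset\}&\text{if $\sigma$ is heavy.}
\end{cases}
\]
In both cases $\cG(\sigma)$ has no $\theta$ pairwise far members; in the second case this follows from~\eqref{eq:ex}. Let $\cG=\bigcup_{\sigma\subseteq S}\cG(\sigma)$. Consider a collection of pairwise far members of $\cG$, and label each member $F$ with a set $\sigma\subseteq S$ such that $F\in\cG(\sigma)$. At most $|S|$ members meet $S$. By Lemma~\ref{lem:count}, the others carry at most $\alpha|S|+1$ distinct labels, and each label occurs fewer than $\theta$ times. So the collection has size at most $m=|S|+\theta(\alpha|S|+1)$.

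By Lemma~\ref{lem:trees}\ref{tr:hit} and~\ref{tr:closed}, there is a closed set $Z\ni x_0$ with $|Z|\leq2(m+1)$ such that $W_Z$ meets every member of $\cG$. This gives~\ref{pa:light}, and the bound on $|Z|$ with $\gamma=2(1+\theta+\theta\alpha)$.

For~\ref{pa:heavy}, suppose that $v\in\Ex(\sigma)\setminus W_Z$. The trace of $\{v\}$ lies in a component $T'$ of $T-Z$. Since $\sigma+v$ is heavy, there are pairwise far sets $F_1,F_2,F_3\in\cF(\sigma+v)$. Each $F_i+v$ belongs to $\cG(\sigma)$, so $F_i$ meets $W_Z$. Thus $T_{F_i}$ meets $Z$. It also meets $T'$, because $v\in N(F_i)$. Hence each of the three disjoint traces $T_{F_i}$ contains an edge between $T'$ and $Z$. This is impossible, as $Z$ is closed.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

All our upper bounds follow from the next statement, which places no restriction on the size of the bags.

\begin{thm}\label{thm:technical}
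For every graph $X$ and every integer $w\geq0$, there is a positive integer $\beta=\beta(X,w)$ such that the following holds. Let $G$ weakly exclude $X$, and let $(T,(W_x\mid x\in V(T)))$ be a tree decomposition of $G$ of adhesion at most $k$, where $k\geq1$. Suppose that there is no chain of length $w$. Then $G$ has an elimination scheme such that
\begin{enumerate}[label=\textup{(\Alph*)}]
\item\label{te:width} the scheme has width at most $w$, and
\item\label{te:parts} for each region $C$ there is $Z_C\subseteq V(T)$ with $P_C=C\cap W_{Z_C}$ and $|Z_C|\leq\beta k$.
\end{enumerate}
\end{thm}

\begin{proof}
We build the scheme from the roots down. Given a region $C$, apply Lemma~\ref{lem:part} with $S=N(C)$ and with a node $x_0$ whose bag meets $C$. Let $Z_C$ be the resulting closed set, and let $P_C=C\cap W_{Z_C}$, which is nonempty. Note that every strict descendant of $C$ is disjoint from $W_{Z_C}$.

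We first prove~\ref{te:width}. If $C$ is a root, then $\Up(C)=\emptyset$. So let $C$ have a parent $C^*$, and let $\sigma=N(C)\setminus P_{C^*}$. Then $\sigma\subseteq N(C^*)$, while $C$ belongs to $\cF(\sigma)$ and is disjoint from $W_{Z_{C^*}}$. By Lemma~\ref{lem:part}\ref{pa:light}, $\sigma$ is heavy.

List the members of $\Up(C)\setminus\{C^*\}$ as $C_1\supsetneq\dots\supsetneq C_\ell$, and choose $v_j\in P_{C_j}\cap N(C)$ for each $j$. We claim that $(v_1,\dots,v_\ell)$ is a chain. The sets $\sigma_i=\{v_1,\dots,v_i\}$ are heavy, being subsets of $\sigma$. Let $0\leq i\leq\ell-2$. Each of $v_1,\dots,v_i$ lies outside $C_{i+1}$ and has a neighbor in $C\subseteq C_{i+1}$. So $\sigma_i\subseteq N(C_{i+1})$, and Lemma~\ref{lem:part}\ref{pa:heavy} gives
\[
\Ex(\sigma_i)\subseteq W_{Z_{C_{i+1}}}.
\]
The vertex $v_{i+2}$ lies in $C_{i+2}$, a strict descendant of $C_{i+1}$. Therefore $v_{i+2}\notin\Ex(\sigma_i)$, that is, $\sigma_i+v_{i+2}\notin\cR_{\rho(\sigma_i)}$. As $\cR_{\rho(\sigma_i)}$ is closed under subsets, it does not contain $\sigma_{i+2}$ either. Thus $\rho(\sigma_{i+2})<\rho(\sigma_i)$, which proves the claim. It follows that $\ell<w$, and so $|\Up(C)|\leq\ell+1\leq w$.

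We now prove~\ref{te:parts}. Let $C$ be a region. For each $C'\in\Up(C)$, the set $C$ is connected and disjoint from $W_{Z_{C'}}$, so $|N(C)\cap P_{C'}|\leq2k$ by Lemma~\ref{lem:trees}\ref{tr:boundary}. By~\ref{te:width}, $|N(C)|\leq2kw$. Hence $|Z_C|\leq\gamma(2kw+1)$, and we may take $\beta=\gamma(2w+1)$.
\end{proof}

We deduce Theorem~\ref{thm:main} in a more general form.

\begin{thm}\label{thm:general}
For every graph $X$ there is a positive integer $c(X)$ such that the following holds. Let $A\subseteq V(X)$, $a=|A|$, and $h=\td(X-A)$. Let $t$ be a positive integer, and let $G$ be an $X$-topological-minor-free graph with $\tw(G)<t$. Then $G\subseteq H\boxtimes K_{c(X)t^2}$ for some graph $H$ such that
\begin{enumerate}
\item\label{ge:top} $\tw(H)\leq a+2h$, and
\item\label{ge:minor} $\tw(H)\leq a+2h-2$ if $h\geq1$ and either $G$ is $X$-minor-free or $a+h\leq4$.
\end{enumerate}
\end{thm}

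\begin{proof}
Let $w=a+2h-2$ if the conditions of~\ref{ge:minor} hold, and $w=a+2h$ otherwise. Take a tree decomposition of $G$ with bags of size at most $t$. By Lemma~\ref{lem:torso}, $G$ weakly excludes $X$, and by Lemma~\ref{lem:chain} there is no chain of length $w$. Theorem~\ref{thm:technical} with $k=t$ gives an elimination scheme of width at most $w$ whose parts have size at most $\beta(X,w)t^2$. Since $w\leq2|V(X)|$, Observation~\ref{obs:scheme}\ref{sc:product} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:general} with $A=\emptyset$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:exact} and~\ref{thm:Kab}}\label{sec:lower}

We now construct graphs that match Theorem~\ref{thm:general}. Fix a positive integer $m$. A graph is \emph{$\kappa$-forcing} if, for every partition of its vertex set into parts of size at most $m$, some clique has $\kappa$ vertices in pairwise distinct parts. If such a graph is contained in $H\boxtimes K_m$, then $\tw(H)\geq\kappa-1$. The null graph is $0$-forcing.

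We use two known operations; the second is due to Norin, Scott, Seymour, and Wood~\cite{NSSW}. The graph $\oapex(G)$ consists of $m$ disjoint copies of $G$ and one further vertex adjacent to all of them. The graph $\opath(G)$ consists of a path $u_0\dots u_m$ and, for each $i\in\{1,\dots,m\}$, of $2m$ disjoint copies of $G$ completely joined to $\{u_{i-1},u_i\}$. These operations increase the treewidth by at most $1$ and $2$, respectively.

Suppose that $G$ is $\kappa$-forcing. Then $\oapex(G)$ is $(\kappa+1)$-forcing, as the part of the new vertex misses some copy of $G$. Also, $\opath(G)$ is $(\kappa+2)$-forcing: some $u_{i-1}$ and $u_i$ lie in distinct parts, and these two parts miss a copy of $G$ joined to them.

Let $Q_1=K_1$, and let $Q_{h+1}$ be obtained from three disjoint copies of $Q_h$ by adding a vertex adjacent to all of them. Then $Q_h$ is connected, with treedepth $h$ and minimum degree $h-1$. Let $2Q_h$ be the disjoint union of two copies of $Q_h$. Item~\ref{fo:conn} below is the construction of~\cite{NSSW}, and the other two items are routine variants.

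\begin{lemma}\label{lem:forcing}
For each of the following pairs $(X,\kappa)$, there is an $X$-minor-free $\kappa$-forcing graph of treewidth less than $\kappa$:
\begin{enumerate}
\item\label{fo:conn} $(Q_h,2h-2)$, where $h\geq1$;
\item\label{fo:disc} $(2Q_h,2h-1)$, where $h\geq1$;
\item\label{fo:bip} $(K_{a,b},a+1)$, where $a\geq1$ and $b\geq\max\{a,3\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case, the forcing property and the treewidth bound follow from the remarks above. We only need to check the excluded minor.

\ref{fo:conn} Let $G_1$ be the null graph and $G_{h+1}=\opath(G_h)$. Assume that $G_h$ has no $Q_h$ minor and that $G_{h+1}$ has a $Q_{h+1}$ minor. Then $G_{h+1}$ has disjoint connected sets $R,F_1,F_2,F_3$ such that each $F_s$ has a neighbor in $R$ and induces a graph with a $Q_h$ minor. No $F_s$ lies within a copy of $G_h$, so each $F_s$ meets the path $u_0\dots u_m$. Every connected set meets this path in a possibly empty subpath. If $R$ meets it in $u_i\dots u_j$, then each $F_s$ contains $u_{i-1}$ or $u_{j+1}$, because $R\cup F_s$ is connected. Otherwise, $R$ lies in a copy of $G_h$ joined to some $\{u_{i-1},u_i\}$, and each $F_s$ contains $u_{i-1}$ or $u_i$. In both cases $F_1,F_2,F_3$ cannot be disjoint.

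\ref{fo:disc} Take $\oapex(G_h)$. Of two disjoint models of $Q_h$, one would avoid the new vertex and so lie in a copy of $G_h$.

\ref{fo:bip} Apply $\oapex$ to the path $G_2$ a total of $a-1$ times. If a $2$-connected graph $X'$ is a minor of $\oapex(G)$, then $X'-v$ is a minor of $G$ for some vertex $v$. Since $K_{a,b}$ is $a$-connected, a $K_{a,b}$ minor would imply that $K_{a,b}$ minus some $a-1$ vertices is a minor of a path. But that graph is a connected complete bipartite graph on $b+1\geq4$ vertices, so it contains $K_{1,3}$ or $C_4$.
\end{proof}

When $X$ has minimum degree at least $4$, we can add vertices of degree at most $3$ to raise the lower bound by two. This is in the spirit of the lower bound for excluded complete topological minors in~\cite{CCD}.

\begin{lemma}\label{lem:comb}
Let $X$ have minimum degree at least $4$, let $\kappa\geq1$, and let $G$ be an $X$-topological-minor-free $\kappa$-forcing graph with $\tw(G)<\kappa$. Then there is an $X$-topological-minor-free graph $G'$ with $\tw(G')\leq\kappa+1$ such that $G'\subseteq H\boxtimes K_m$ implies $\tw(H)\geq\kappa+1$.
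\end{lemma}

\begin{proof}
For each clique $K=\{x_1,\dots,x_\kappa\}$ of $G$, add $\kappa m+1$ new disjoint paths. Each path is divided into $\kappa m+1$ consecutive \emph{segments} of $\kappa$ vertices, and the $i$th vertex of every segment is joined to $x_i$. Let $G'$ be the resulting graph. Bags consisting of $K$ and two consecutive vertices of a new path show that $\tw(G')\leq\kappa+1$.

The new vertices have degree at most $3$, so a subdivision of $X$ in $G'$ would have all its branch vertices in $G$. Each passage of the subdivision through a new path starts and ends in the same clique of $G$, and can be replaced by an edge of that clique. This would give a subdivision of $X$ in $G$. So $G'$ is $X$-topological-minor-free.

Suppose that $G'\subseteq H\boxtimes K_m$, and let $\pi\colon V(G')\to V(H)$ be the projection. Its fibers have size at most $m$. Choose a clique $K$ of $G$ of size $\kappa$ on which $\pi$ is injective. As $|\pi^{-1}(\pi(K))|\leq\kappa m$, some path $L$ added for $K$ satisfies $\pi(L)\cap\pi(K)=\emptyset$. Let $L_1$ be a segment of $L$. By the same count, some segment $L_2$ of $L$ satisfies $\pi(L_1)\cap\pi(L_2)=\emptyset$. The connected sets $\pi(L_1)$ and $\pi(L_2)$ are each adjacent to every vertex of the clique $\pi(K)$, and they are joined by a path within $\pi(L)$. Hence $H$ has a $K_{\kappa+2}$ minor, and $\tw(H)\geq\kappa+1$.
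\end{proof}

The treewidth bounds in these two lemmas do not depend on $m$, and $m$ is arbitrary. Therefore, for each pair $(X,\kappa)$ in Lemma~\ref{lem:forcing},
\begin{align}
\utw(\cT_X)&\geq\utw(\cM_X)\geq\kappa-1,\label{eq:low1}\\
\utw(\cT_X)&\geq\kappa+1\quad\text{if $X$ has minimum degree at least $4$.}\label{eq:low2}
\end{align}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The upper bounds in the first column follow from Theorem~\ref{thm:general} with $A=\emptyset$. A connected graph $X$ of treedepth $h$ has a vertex $v$ with $\td(X-v)=h-1$, and taking $A=\{v\}$ gives the upper bounds in the second column. For the lower bounds, take $X=2Q_h$ in the first column and $X=Q_h$ in the second. Use~\eqref{eq:low2} in the first row and~\eqref{eq:low1} in the other two.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:monotone}]
The lower bound is in \cite[Corollary~2]{HLMR}, and the upper bound is Theorem~\ref{thm:main}. Let $h\geq5$. The class $\cT_{2Q_h}$ has underlying treewidth $2h$, so by Theorem~\ref{thm:main} it excludes no graph of smaller treedepth. The class $\cM_{K_h}$ contains all graphs of treedepth less than $h$, and has underlying treewidth $h-2$ by~\cite{CCD}.
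\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Kab}]
Apply Theorem~\ref{thm:general} with $A$ the side of size $a$, so that $h=1$. This gives the upper bound $a+2$, and the upper bound $a$ when $a\leq3$. The lower bounds are~\eqref{eq:low1} and~\eqref{eq:low2} for the pair $(K_{a,b},a+1)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:centered}}\label{sec:centered}

A vertex coloring of $G$ is \emph{$p$-centered} if every connected set that receives at most $p$ colors has a color occurring on it exactly once. The least number of colors in such a coloring is $\chi_p(G)$. A graph has \emph{layered treewidth at most $k$} if its vertices can be partitioned into possibly empty layers $(L_i\mid i\in\mathbb{Z})$, with every edge inside a layer or between consecutive layers, so that some tree decomposition has at most $k$ vertices of each layer in each bag.

We quote two results.

\begin{thm}[Grohe and Marx~\cite{GM}; Dujmovi\'c, Morin, and Wood~\cite{DMW}]\label{thm:GM}
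For every graph $X$ there is a positive integer $k$ such that every $X$-topological-minor-free graph $G$ has a tree decomposition of adhesion at most $k$ with the following property. For each bag $W$, one can delete at most $k$ vertices from $G\langle W\rangle$ to obtain a graph of maximum degree at most $k$ or of layered treewidth at most $k$.
\end{thm}

In more detail, \cite[Section~4.1]{GM} gives a tree decomposition in which each torso, in the usual sense, either has boundedly many vertices of large degree or is almost embeddable with bounded parameters. By~\cite{DMW}, a torso of the second kind has bounded layered treewidth once its apex vertices are deleted. The adhesion sets are cliques in these torsos, so they have bounded size. Finally, both outcomes pass to the subgraphs $G\langle W\rangle$.

\begin{thm}[D\k{e}bski, Felsner, Micek, and Schr\"oder~\cite{DFMS}]\label{thm:degree}
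Graphs of maximum degree at most $k$ satisfy $\chi_p=\Oh_k(p)$.
\end{thm}

The next lemma is the argument of Pilipczuk and Siebertz~\cite{PS} for graphs of bounded treewidth, with the count from~\cite{GKR}. We include a proof because we need to know where the unique color occurs.

\begin{lemma}\label{lem:lambda}
The regions of an elimination scheme of width at most $w$ have a coloring $\lambda$ with at most $\binom{p+w}{w}$ colors such that the following holds. Let $F$ be a connected set, let $\cC_F$ be the set of regions whose parts meet $F$, and let $C\in\cC_F$ contain $F$. If $\lambda$ takes at most $p$ values on $\cC_F$, then no other member of $\cC_F$ has color $\lambda(C)$.
\end{lemma}

\begin{proof}
Consider any digraph on a linearly ordered set in which all arcs go to smaller vertices, all outdegrees are at most $w$, and any two outneighbors of a vertex are joined by an arc. We claim that at most $\binom{p+w}{w}$ vertices can be reached from a vertex $v$ in at most $p$ steps. We use induction on $p+w$, and may assume that $p\geq1$ and that $v$ has an outneighbor. Let $u$ be its smallest outneighbor, and let $U$ be the set of vertices greater than $u$ that are reachable from $v$. Following a path from $v$, we see that every vertex of $U$ has an arc to $u$. So $U$ induces a digraph of the same kind with outdegrees at most $w-1$, and at most $\binom{p+w-1}{w-1}$ of its vertices are reached within $p$ steps. A path of length at most $p$ from $v$ to a vertex $z\leq u$ uses an arc $(y,y')$ with $y\in U$ and $y'\leq u$. Either $y'=u$, or else $y\neq v$ and $(u,y')$ is an arc. In both cases $z$ is reached from $u$ within $p-1$ steps. There are at most $\binom{p+w-1}{w}$ such vertices $z$, and the claim follows.

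Put an arc from each region $C$ to each member of $\Up(C)$. By Observation~\ref{obs:scheme}\ref{sc:clique}, the claim applies, for any order in which ancestors come first. So we can color the regions greedily with $\binom{p+w}{w}$ colors so that distinct regions joined by a directed path of length at most $p$ get distinct colors.

Let $C'\in\cC_F\setminus\{C\}$. Then $C'$ is a strict descendant of $C$. The set $F$ meets $C'$ and is not contained in it, so $F$ meets $N(C')$. Thus $C'$ has an outneighbor in $\cC_F$. Repeating this, we find a directed path from $C'$ to $C$ inside $\cC_F$. Its length is less than $p$, since otherwise its first $p+1$ regions would have distinct colors. Hence $\lambda(C')\neq\lambda(C)$.
\end{proof}

Pilipczuk and Siebertz~\cite{PS} lift centered colorings from torsos to the whole graph at the cost of a factor $\Oh_k(p^k)$, where $k$ is the adhesion. Theorem~\ref{thm:technical} makes the exponent independent of $k$.

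\begin{lemma}\label{lem:lift}
Let $A\subseteq V(X)$, $w=|A|+2\td(X-A)$, and $\beta=\beta(X,w)$. Let $G$ weakly exclude $X$, and let $k$, $p$, $q$, $t$ be positive integers.
\begin{enumerate}
\item\label{li:tw} If $\tw(G)<t$, then $\chi_p(G)\leq\beta t^2\binom{p+w}{w}$.
\item\label{li:torso} If $G$ has a tree decomposition of adhesion at most $k$ with $\chi_p(G\langle W\rangle)\leq q$ for every bag $W$, then $\chi_p(G)\leq\beta k(k+1)q\binom{p+w}{w}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In~\ref{li:tw}, use a tree decomposition with bags of size at most $t$ and set $k=t$. In both cases, by Lemma~\ref{lem:chain}\ref{ch:top}, Theorem~\ref{thm:technical} provides an elimination scheme of width at most $w$. Let $\lambda$ be given by Lemma~\ref{lem:lambda}. We will color each $v\in P_C$ by a pair $(\lambda(C),\mu(v))$. Let $F$ be a connected set that receives at most $p$ colors, and let $C$ be a region with $F\subseteq C$ and $F\cap P_C\neq\emptyset$. By Lemma~\ref{lem:lambda}, the vertices of $F$ with first coordinate $\lambda(C)$ are exactly those in $F\cap P_C$. So it suffices to define $\mu$ so that, for every such $F$, some value of $\mu$ occurs exactly once on $F\cap P_C$.

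In~\ref{li:tw}, the parts have size at most $\beta t^2$, and we take $\mu$ injective on each part.

In~\ref{li:torso}, let $(T,(W_x\mid x\in V(T)))$ be the given decomposition, and root $T$. Let $D_x$ be the intersection of $W_x$ with the bag of the parent of $x$, with $D_x=\emptyset$ at the root. The sets $M_x=W_x\setminus D_x$ partition $V(G)$. Let $\phi\colon V(G)\to\{1,\dots,q\}$ agree on each $M_x$ with a $p$-centered coloring of $G\langle W_x\rangle$. Define $\psi$ on each part $P_C$ as follows. The vertices of $P_C\cap\bigcup_{x\in Z_C}D_x$ are called \emph{special}, and each gets its own value. Every other vertex of $P_C$ lies in $M_x$ for exactly one $x\in Z_C$, and gets a value reserved for $x$. This needs at most $(k+1)|Z_C|\leq\beta k(k+1)$ values, which we reuse in all parts. Let $\mu=(\psi,\phi)$.

Let $F$ and $C$ be as above. If $F\cap P_C$ contains a special vertex, then we are done. Otherwise, choose $x\in Z_C$ with $F\cap W_x\neq\emptyset$. Since $F\subseteq C$, we have $F\cap W_x\subseteq P_C$. Hence $F\cap W_x\subseteq M_x$, and $F\cap W_x$ is exactly the set of vertices of $F\cap P_C$ whose $\psi$-value is reserved for $x$. This set is connected in $G\langle W_x\rangle$, and $\phi$ takes at most $p$ values on it. So one of these values occurs on it exactly once, as required.
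\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:centered}]
Let $A\subseteq V(X)$ and $w=|A|+2\td(X-A)$. We show that $\chi_p(G)=\Oh_X(p^{3w+5})$. The theorem then follows by taking $A=\emptyset$ in general, and $A$ the side of size $a$ when $X=K_{a,b}$.

Take $k$ and a tree decomposition of $G$ as in Theorem~\ref{thm:GM}. By Lemmas~\ref{lem:torso} and~\ref{lem:lift}\ref{li:torso}, it suffices to prove that $\chi_p(G\langle W\rangle)=\Oh_X(p^{2w+5})$ for every bag $W$. Give private colors to the at most $k$ deleted vertices of $G\langle W\rangle$, and let $G'$ be the remaining graph. If $G'$ has maximum degree at most $k$, then apply Theorem~\ref{thm:degree}.

Otherwise, let $(L_i\mid i\in\mathbb{Z})$ witness that $G'$ has layered treewidth at most $k$. We use overlapping groups of layers, as in~\cite{PS}. For $j\in\mathbb{Z}$, let $G'_j$ be the subgraph of $G'$ induced by $L_{jp}\cup\dots\cup L_{(j+2)p-1}$. Then $\tw(G'_j)<2kp$, and $G'_j$ weakly excludes $X$ by Lemma~\ref{lem:torso}. By Lemma~\ref{lem:lift}\ref{li:tw}, the graphs $G'_j$ have $p$-centered colorings from a common set of $\Oh_X(p^{w+2})$ colors. Each vertex of $G'$ lies in exactly one $G'_j$ with $j$ even and exactly one with $j$ odd. Color it by the triple formed by its colors in these two graphs and the index of its layer modulo $p+1$. This uses $\Oh_X(p^{2w+5})$ colors. A connected set with at most $p$ colors lies within $p$ consecutive layers, and hence within some $G'_j$. It receives at most $p$ colors in the coloring of $G'_j$, so one of its vertices has a unique color there, and therefore a unique triple.
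\end{proof}

\section{Open problems}\label{sec:open}

The bound on $\tw(H)$ in Theorem~\ref{thm:main} is optimal, but we do not know whether the size of the blow-up is.

\begin{problem}
Does Theorem~\ref{thm:main} hold with $c(X)t$ in place of $c(X)t^2$?
\end{problem}

Theorem~\ref{thm:exact} concerns the worst graph $X$ of each treedepth. For an individual $X$, the bounds $\td(X)-2\leq\utw(\cT_X)\leq2\td(X)$ leave a factor of about two. Likewise, the best exponent for $K_{a,b}$ in Theorem~\ref{thm:centered} is only known to lie between $a-1$ and $3a+11$.

\begin{problem}
Determine $\utw(\cT_X)$ up to an additive constant for every graph $X$.
\end{problem}

\begin{problem}
Is there an absolute constant $s$ such that $K_{a,b}$-topological-minor-free graphs satisfy $\chi_p=\Oh_{a,b}(p^{a+s})$?
\end{problem}

\end{document}
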